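# Elliptic Schlesinger system with arbitrary singularities and higher rank gyrostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the elliptic Schlesinger system (ESS) of Chernyakov, Levin, Olshanetsky and Zotov from simple poles to poles of arbitrary formal type. Ramified, degenerate and resonant singularities are all allowed. The times are the modulus of the curve, the positions of the poles and the irregular types. We give the Lax form, commuting Hamiltonians and the tau-function, and we write the flows in terms of the quadratic Sklyanin brackets. We then extend the reduction to Painlevé VI. On a Zariski dense set of initial data, the Schlesinger system on the sphere, of any rank and with at least four poles, is a $\mathbb Z_2$ reduction of the ESS. The change of variables is an explicit matrix of theta functions. In particular, the $\ell$-particle Painlevé VI equation with five constants is a non-autonomous ${\rm sl}(\ell+1)$ gyrostat.

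**Contents.** 1 Introduction. 2 Elliptic Schlesinger system with arbitrary singularities. 3 Bihamiltonian structure. 4 Reduction to Schlesinger systems on the sphere. 5 Appendix.

## 1 Introduction

Let $A_i$ be traceless $N\times N$ matrices with zero sum, attached to points $\lambda_i$ of the sphere. The Schlesinger equations [1]
$$\frac{\partial A_i}{\partial\lambda_k}=\frac{[A_i,A_k]}{\lambda_i-\lambda_k}\quad(k\ne i),\qquad \frac{\partial A_i}{\partial\lambda_i}=-\sum_{k\ne i}\frac{[A_i,A_k]}{\lambda_i-\lambda_k}\tag{1.1}$$
keep the monodromy of $\partial_\lambda-\sum A_i/(\lambda-\lambda_i)$ constant. Jimbo, Miwa and Ueno [2] extended them, together with the tau-function, to higher poles whose leading coefficients have distinct eigenvalues.

The elliptic analogue of (1.1) appeared in [3] and was developed in [4]. There it is shown to be Hamiltonian for a linear and a quadratic bracket (see also [5]). For $N=2$ and four poles it is reduced in [4] to Painlevé VI, in the form of the Zhukovsky–Volterra gyrostat [6]. We remove two restrictions of [4]: that the poles are simple, and that the reduction has rank two and four poles.

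The classification [7] of elliptic isomonodromy problems concerns simple poles. Double and triple poles in rank two were obtained by fusion in [8], without irregular times. Generic irregular poles in any genus are treated in [9]. On the sphere, unramified poles are covered by [10, 11], and generic ramified poles by [12, 13, 15]; see [14] for other curves. We take from [10, 11] the splitting of a flow into an explicit derivative and a spectral Hamiltonian field. Our local filtration is of the kind used in [13]. Theorem 2.1 treats all formal types at once. We do not know of such a result even on the sphere, where our proof also applies.

To our knowledge, the gyrostat form of the Inozemtsev system has been available only for one particle [6, 16]. The involution we use acts on a single top in [17]. A $\mathbb Z_2$ reduction on a bundle of degree zero gives the spin Inozemtsev model [18], in which the particle coordinates remain. Rank two connections were lifted to the elliptic double cover in [19]. Theorem 4.1 works in every rank and leaves only coadjoint orbits, with no particles and no constraints.

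All statements are local in the times.

## 2 Elliptic Schlesinger system with arbitrary singularities

### 2.1 Definition

Let $\Sigma_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and let $Q,\Lambda$ be the clock and shift matrices (A.1). We call a meromorphic matrix function *twisted* if
$$X(z+1)=QX(z)Q^{-1},\qquad X(z+\tau)=\Lambda X(z)\Lambda^{-1}.\tag{2.1}$$
A traceless twisted function is determined by its polar parts, which are arbitrary (Appendix A).

**One pole.** Let $w$ be the local coordinate. A prime denotes $\partial_w$, $X_-$ is the polar part, and $\langle X,Y\rangle={\rm Res}\,{\rm tr}\,XY$. A singularity is specified by three data:

- a traceless matrix $\Theta={\rm diag}(q_1,\dots,q_N)$, whose entries are polynomials in $w^{-1/p}$ without constant term;
- a permutation matrix $\sigma$ with $\Theta(e^{2\pi i}w)=\sigma^{-1}\Theta(w)\sigma$, no cycle of which contains two equal $q_a$;
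- a constant traceless matrix $R$ commuting with $\Theta$ and $\sigma$.

Write $\sigma=e^{2\pi i\rho}$, where $\rho$ has eigenvalues in $[0,1)$. Put $\Gamma^0=\Theta'+R/w$ and
$$\mathcal O(\Theta)=\{(\mathcal G\Gamma^0\mathcal G^{-1})_-\ :\ \mathcal G=G(w)w^\rho,\ G\in{\rm GL}(N,\mathbb C[[w]])\}.\tag{2.2}$$
This is a finite-dimensional coadjoint orbit, with brackets $\{F,H\}_1(B)=\langle B,[dF,dH]\rangle$. For $\Theta=0$ it is an orbit of ${\rm SL}(N,\mathbb C)$. Every formal connection is meromorphically equivalent, up to a scalar, to one with polar part in some $\mathcal O(\Theta)$; see Remark B.1.

We fix $\sigma$, $R$ and the pole orders of all differences $q_a-q_b$, keeping zero differences zero. Then $\Theta$ runs over an open subset of a vector space, whose linear coordinates are the *irregular times*. For a constant vector field $v$ on this space put $\Theta_v=v(\Theta)$. The orbits $\mathcal O(\Theta)$ form a smooth family, by Lemma B.1(iii).

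Let $L(w)$ have polar part $B\in\mathcal O(\Theta)$. "Block-diagonal" will refer to the blocks of equal $q_a$. By Lemma B.1(ii),
$$L=\tilde{\mathcal G}\,\Gamma\,\tilde{\mathcal G}^{-1},\qquad\tilde{\mathcal G}=\mathcal GU,$$
where $\Gamma$ is block-diagonal and $\Gamma-\Gamma^0$ contains only exponents greater than $-1$. Define
$$Y_v=\tilde{\mathcal G}\,\Theta_v\,\tilde{\mathcal G}^{-1}=\sum_q v(q)\,\Pi_q .\tag{2.3}$$
Here $q$ runs over the distinct $q_a$, and $\Pi_q$ is the spectral projector of $L$ for the eigenvalues $q'+O(1/w)$. Thus $Y_v$ is a Laurent series that depends only on $(\Theta,L)$ and commutes with $L$. The same lemma gives
$$(Y_v)_-=(\mathcal G\Theta_v\mathcal G^{-1})_- .\tag{2.4}$$
The left side does not involve $\mathcal G$, and the right side does not involve the regular part of $L$. So both depend only on $(\Theta,B)$.

**The system.** Take distinct points $x_1,\dots,x_n$ inside a period parallelogram with lower side $[c,c+1]$. Attach to $x_j$ a polar part $B_j\in\mathcal O(\Theta_j)$ in $w=z-x_j$. The Lax matrix is the traceless twisted function with these polar parts:
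$$L(z)=\sum_j\mathbf I_jB_j .\tag{2.5}$$
The operators $\mathbf I_j$ and $\mathbf J_j$ are defined in (A.4). There are three kinds of time:

| $v$ | $Y_v^j$ | $M_v$ | $H_v$ |
|---|---|---|---|
| $\partial_\tau$ | $0$ | $\sum_k\mathbf J_kB_k$ | $\frac1{4\pi i}\int_c^{c+1}{\rm tr}\,L^2\,dz$ |
| $\partial_{x_j}$ | $-L$ | $-\mathbf I_jB_j$ | $\frac12\langle L,L\rangle_j$ |
| irregular at $x_j$ | (2.3) | $\mathbf I_j(Y_v^j)_-$ | $-\langle Y_v^j,L\rangle_j$ |

At all other poles we set $Y_v^k=0$. In every case $N_v^k=M_v-Y_v^k$ is regular at $x_k$. Also
$$M_v(z+1)=QM_vQ^{-1},\qquad M_v(z+\tau)=\Lambda\big(M_v-v(\tau)L\big)\Lambda^{-1}.\tag{2.6}$$

The *explicit derivative* $D_v$ acts on the times as $v$. If $v$ is irregular at $x_j$, then $D_vB_j=\partial_w(Y_v^j)_-$. In all other cases $D_vB_k=0$.

**Definition 2.1.** The ESS with singularities $(\Theta_j,\sigma_j,R_j)$ is the system
$$\partial_vB_k=D_vB_k+[N_v^k,B_k]_-,\qquad k=1,\dots,n.\tag{2.7}$$

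**Remark 2.1.** For simple poles $B_k=S^k/w$, and along any curve in the space of times (2.7) reads
$$\dot S^k=\sum_l\big[\big(\dot\tau J(x_k-x_l)+(\dot x_k-\dot x_l)I(x_k-x_l)\big)S^l,\ S^k\big].\tag{2.8}$$
The $I$-term is omitted for $l=k$. Up to normalization this is the system of [3, 4].

**Remark 2.2.** The simplest ramified case is $N=2$, $\Theta=t\,w^{-1/2}{\rm diag}(1,-1)$. The orbit consists of the $B=B^{(1)}/w^2+B^{(0)}/w$ with $B^{(1)}$ nilpotent and ${\rm tr}\,B^{(0)}B^{(1)}=t^2/4$. Here $(Y_t)_-=-2B^{(1)}/(tw)$.

**Theorem 2.1.** *For arbitrary singularities the following hold.*

- *The system (2.7) is equivalent to the Lax equations*
$$\partial_vL-\partial_zM_v=[M_v,L].\tag{2.9}$$
- *The fields $D_v$ are tangent to the family of orbits $\prod\mathcal O(\Theta_j)$. They commute and preserve the brackets, so they locally identify this family with a fixed symplectic manifold.*
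- *The system is Hamiltonian, $\partial_vF=D_vF+\{F,H_v\}_1$, and*
$$\{H_u,H_v\}_1=0,\qquad D_uH_v=D_vH_u.\tag{2.10}$$
- *The flows commute, and every solution has a tau-function $\exp\mathcal F$ with $\partial_v\mathcal F=H_v$.*
- *The flows preserve the monodromy and the Stokes filtrations of $\partial_z-L$.*

### 2.2 Derivation

#### 2.2.1 Lax form

We have $D_vL=\partial_zM_v$. For $v=\partial_\tau$ this is the heat equation (A.3). In the other cases it follows at once from (A.4).

By (2.6), the commutator $[M_v,L]$ is twisted. Since $Y_v^k$ commutes with $L$, its polar part at $x_k$ is $[N_v^k,B_k]_-$. Hence (2.9) is the image of (2.7) under the injective map $\sum\mathbf I_k$.

Note also that $M_v$ is the only traceless function with poles over the $x_k$ that satisfies (2.6) and makes every $M_v-Y_v^k$ regular. Indeed, the difference of two such functions is twisted and holomorphic.

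#### 2.2.2 Explicit derivatives

Only irregular times at one pole need an argument. Put $\zeta=\mathcal G^{-1}\mathcal G'$, whose exponents are at least $-1$, and
$$\xi_v={\rm ad}_{\Gamma^0}^{-1}{\rm ad}_{\Theta_v}\zeta .$$
By Lemma B.1(i), $\xi_v$ has no negative exponents. So $\delta\mathcal G=\mathcal G\xi_v$ is a regular variation of $G$. Together with $\delta\Theta=\Theta_v$ it gives
$$\delta B=\big(\mathcal G(\Theta_v'+[\zeta,\Theta_v])\mathcal G^{-1}\big)_-=\partial_w(Y_v)_- .$$
Thus $D_v$ is tangent to the family.

The operators ${\rm ad}_{\Gamma^0}$, ${\rm ad}_{\Theta_u}$, ${\rm ad}_{\Theta_v}$ commute, so $[\xi_u,\Theta_v]=[\xi_v,\Theta_u]$. By (2.4), $D_u(Y_v)_-=D_v(Y_u)_-$. Hence $[D_u,D_v]=0$.

For a regular series $a$ put $F_a=\langle a,B\rangle$. Then $\{F_a,F_b\}_1=F_{[a,b]}$ and $D_vF_a=-\langle a',Y_v\rangle$. The Hamiltonian field of $F_b$ is induced by $\delta G=bG$, so it changes $(Y_v)_-$ by $[b,Y_v]_-$. Therefore
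$$\{D_vF_a,F_b\}_1+\{F_a,D_vF_b\}_1=-\langle[a',b]+[a,b'],Y_v\rangle=D_v\{F_a,F_b\}_1 ,$$
and $D_v$ preserves the brackets.

#### 2.2.3 Hamiltonians

From now on a pairing without an index is summed over the poles. Let $X$ be twisted, with poles at the $x_k$. Integrating around the parallelogram and using (2.6), we get
$$\langle M_v,X\rangle=\frac{v(\tau)}{2\pi i}\int_c^{c+1}{\rm tr}(LX)\,dz.\tag{2.11}$$

For any variation of $L$,
$$\delta H_v=-\langle Y_v,\delta L\rangle+\frac{v(\tau)}{2\pi i}\int_c^{c+1}{\rm tr}(L\,\delta L)\,dz.\tag{2.12}$$
This is evident for $\tau$ and $x_j$. For an irregular time, $H_v=-{\rm Res\,tr}(\Theta_v\Gamma)$. The variation of $\tilde{\mathcal G}$ does not contribute to $\langle Y_v,\delta L\rangle$, because $[\Theta_v,\Gamma]=0$. This gives (2.12), with $\delta L$ taken at fixed $w$. The argument allows $\Theta$ to vary.

At fixed times $\delta L$ is twisted, and (2.11), (2.12) give
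$$\delta H_v=\sum_k\langle N_v^k,\delta B_k\rangle_k .$$
So the last term of (2.7) is the Hamiltonian field of $H_v$. It acts on $L$ by $\delta L=[M_v,L]$. Substituting this in $\delta H_u$ gives zero, since $Y_u$ commutes with $L$. This is the first relation in (2.10).

For the second relation take distinct coordinate fields $u,v$. We may assume $v(\tau)=0$, so that $M_v'$ is twisted. Then (2.11) and (2.12) give
$$D_vH_u=\langle N_u,M_v'\rangle+\varepsilon(v,u),\qquad D_uH_v=-\langle Y_v,M_u'\rangle+\varepsilon(u,v).$$
The term $\varepsilon$ accounts for the motion of the coordinate $w$. It equals $\varepsilon(v,u)=\langle Y_u,Y_v'\rangle$ if $v=\partial_{x_j}$ and $u$ is irregular at $x_j$, and it is zero otherwise.

Since $N_u$ and $N_v$ are regular, $\langle N_u,M_v'\rangle=\langle N_u,Y_v'\rangle$. Integrating by parts in $D_uH_v$, we find
$$D_vH_u-D_uH_v=-\langle Y_u,Y_v'\rangle+\varepsilon(v,u)-\varepsilon(u,v).$$
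If $u$ and $v$ do not belong to the same pole, every term vanishes. If one is $\partial_{x_j}$ and the other is irregular at $x_j$, the terms cancel. If both are irregular at $x_j$, then ${\rm tr}\,Y_uY_v'={\rm tr}\,\Theta_u\Theta_v'$. This contains only exponents below $-1$, so it has no residue. Hence (2.10) holds.

By (2.10) and 2.2.2, the fields $D_v+\{\cdot,H_v\}_1$ commute. Along a solution $\partial_uH_v=D_uH_v$ is symmetric in $u,v$, so $\mathcal F$ exists.

#### 2.2.4 Isomonodromy problem

Along a curve of times, (2.9) is the compatibility condition of
$$\partial_z\Psi=L\Psi,\qquad\partial_t\Psi=M\Psi .$$
By (2.6), the matrices $Q^{-1}\Psi(z+1)$ and $\Lambda^{-1}\Psi(z+\tau)$ satisfy the same two equations. So does the continuation of $\Psi$ around a pole. Therefore all monodromy matrices are constant.

The pole orders of the differences $q_a-q_b$ do not change. So we can apply Sibuya's block-diagonalization theorem with parameters [21] repeatedly, in the variable $w^{1/p}$. In a small sector it gives a fundamental solution $Fe^{\Theta}$, holomorphic in $t$, with $F^{\pm1}$ of at most power growth, uniformly in $t$.

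Write $\Psi=Fe^\Theta C(t)$. Then
$$e^\Theta\dot CC^{-1}e^{-\Theta}=F^{-1}(M+\dot x_jL)F-F^{-1}\dot F-\dot\Theta$$
has at most power growth. Hence $(\dot CC^{-1})_{ab}=0$ whenever $e^{q_a-q_b}$ grows exponentially along some ray of the sector. This says that the filtration of the solutions by their growth is independent of $t$. Theorem 2.1 is proved. $\square$

**Remark 2.3.** Omit $\tau$ and put $\mathbf I_jB=B(z-x_j)$. Then (2.11) holds with zero right side, and the same proof gives Theorem 2.1 on the sphere.

## 3 Bihamiltonian structure

### 3.1 Quadratic Poisson algebra

Let $m_j\ge1$ bound the pole order in $\mathcal O(\Theta_j)$. Let $\mathcal P^{(2)}$ be the space of twisted ${\rm gl}(N)$-valued functions $\hat L=L+f\cdot1$ with poles of order at most $m_j$ at $x_j$. Here $L$ is traceless and $f$ is elliptic. With the elliptic $r$-matrix (A.5), put
$$\{\hat L_1(z),\hat L_2(y)\}_2=[\hat L_1(z)\hat L_2(y),\,r(z-y)].\tag{3.1}$$
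This is Sklyanin's bracket, and its Jacobi identity follows from the classical Yang–Baxter equation [22]. It closes on $\mathcal P^{(2)}$: the right side is regular at $z=y$, is twisted in each variable, and has the allowed poles.

The shift $f\to f+s$ adds to (3.1) the term $s[\hat L_1+\hat L_2,r]$. This term defines $\{\,,\}_1$, with $f$ central. Indeed, pairing it with a regular series $a$ at $x_j$ gives $\delta B_j=[a,B_j]_-$. So the two brackets are compatible, as in [5].

### 3.2 Hamiltonians for the quadratic brackets

Put
$$K_\tau=\frac1{2\pi i}\int_c^{c+1}{\rm tr}\,\hat L\,dz,\qquad K_{x_j}={\rm Res}_{x_j}{\rm tr}\,\hat L .$$
For an irregular time at $x_j$ put
$$K_v=-{\rm Res}\sum_qv(q)\log\big(w^{-\kappa_q}\det\hat L|_{{\rm Im}\,\Pi_q}\big).\tag{3.2}$$
Here $\kappa_q$ is the leading exponent of the determinant. We work on the open set where it takes its generic value.

Differentiating (3.2) block by block gives
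$$\delta K_v=-\langle Y_v\hat L^{-1},\delta\hat L\rangle_j.\tag{3.3}$$
If the leading coefficient at $x_j$ has distinct eigenvalues and order $m_j$, then (3.2) and (3.3) hold on an open subset of $\mathcal P^{(2)}$.

For other types they hold on the locus of matrices of that type. This locus is locally a submanifold with coordinates $(\Theta,B,f)$. Indeed, if $\delta B_j=0$, then ${\rm tr}\,\Pi_q\delta L$ has no exponents $\le-1$, which forces $\delta q=0$. We extend $K_v$ off the locus linearly in normal coordinates, with the normal derivative prescribed by (3.3).

**Proposition 3.1.** *For every time $v$, the system (2.7) has the two forms*
$$\partial_vL-D_vL=\{L,H_v\}_1=\{L,K_v\}_2 .$$

*Proof.* Suppose that $\delta K=\int{\rm tr}(W\delta\hat L)\,dy$ along a contour, and that $[W,\hat L]=0$. Then (3.1) gives
$$\{\hat L(z),K\}_2=\Big[-\int I(z-y)\big(\hat LW\big)(y)\,dy,\ \hat L(z)\Big],$$
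where $I$ annihilates scalars. For $K_{x_j}$ and for (3.2), the first entry of the commutator is $-\mathbf I_jB_j$ and $\mathbf I_j(Y_v)_-$ respectively. In both cases it is $M_v$.

For $K_\tau$, integrate $J(z-y)L(y)$ in $y$ around the parallelogram. By (A.3) this function is $1$-periodic, and it increases by $I(z-y)L(y)$ under $y\to y+\tau$. Hence
$$M_\tau(z)=-\frac1{2\pi i}\int_c^{c+1}I(z-y)L(y)\,dy .$$
In all cases $\{L,K_v\}_2=[M_v,L]$. $\square$

As in [4], "bihamiltonian" refers to these two forms of the equations. We do not assert that $D_v$ preserves (3.1).

## 4 Reduction to Schlesinger systems on the sphere

### 4.1 The symmetric system

We now take simple poles at the half-periods
$$\omega_0=0,\quad\omega_1=\tfrac12,\quad\omega_2=\tfrac\tau2,\quad\omega_3=\tfrac{1+\tau}2$$
and at $m\ge0$ pairs $\pm y_j$. The times are $\tau,y_1,\dots,y_m$.

Let $h$ be the matrix $(hx)_i=x_{-i}$, $i\in\mathbb Z/N\mathbb Z$. It conjugates $Q,\Lambda$ to their inverses. Introduce the involutions
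$$h_0=h,\quad h_1=Qh,\quad h_2=\Lambda h,\quad h_3=e^{-\pi i/N}Q\Lambda h .$$
Their traces are $(2,0,0,0)$ for even $N$ and $(1,1,1,-1)$ for odd $N$. Let $P_a^\pm=(1\pm h_a)/2$ and $d_a={\rm rank}\,P_a^-$. In both cases
$$\sum_ad_a=2N-1,\qquad\sum_ad_a(N-d_a)=N^2-1.\tag{4.1}$$

Impose the symmetry $L(-z)=-hL(z)h$. It means that the residue $S^a$ at $\omega_a$ commutes with $h_a$, and that the residues at $\pm y_j$ are $Z^j$ and $hZ^jh$. The symmetric Lax matrices thus form the space
$$\mathcal P_m=\mathfrak k_0\oplus\mathfrak k_1\oplus\mathfrak k_2\oplus\mathfrak k_3\oplus{\rm sl}(N)^{\oplus m},\qquad\mathfrak k_a={\rm s}\big({\rm gl}(N-d_a)\oplus{\rm gl}(d_a)\big).$$

Along a curve of times consider the form $\mathcal A=L\,dz+M\,dt$. Call it *logarithmic* if near each pole it equals $\alpha\,dw/w+\beta\,dt$ with holomorphic $\alpha,\beta$. By 2.2.1, the solutions of (2.8) are exactly the flat logarithmic traceless forms that obey (2.1).

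The involution $\mathcal A(z)\to h\mathcal A(-z)h$ preserves this class. So symmetric initial data give symmetric solutions. We call the restriction of (2.8) to $\mathcal P_m$ the *symmetric ESS*.

### 4.2 The equivalence

Any $m+4$ points of the sphere can be brought by a Möbius map to the form $\lambda_a=\wp(\omega_a)$, $\lambda_{3+j}=\wp(y_j)$, with $\lambda_0=\infty$. Let $A(\lambda)\,d\lambda$ be the form with residues $A_i$ at these points.

A *framing* is a choice of $A_a$-invariant subspaces $V_a\subset\mathbb C^N$ of dimension $d_a$, for $a=0,\dots,3$. It is *generic* if only scalar matrices preserve all four subspaces. Such quadruples belong to the classification of Gelfand and Ponomarev [20], which we shall not need. The equations (1.1) move each $A_a$ by conjugation, and we transport $V_a$ with it.

Put $d=2N-1$ and $\mathbf e(x)=e^{2\pi ix}$. Define
$$\theta_{i,k}(z)=\sum_{\substack{\nu\equiv i\ ({\rm mod}\,N)\\ \nu\equiv k\ ({\rm mod}\,d)}}\mathbf e\Big(\frac{\nu^2\tau}{2Nd}+\frac{\nu z}N\Big),\qquad g_{ik}=\theta_{i,k}+\theta_{i,-k},\tag{4.2}$$
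where $i\in\mathbb Z/N\mathbb Z$ and $k=0,\dots,N-1$. Let $\hat g=(\det g)^{-1/N}g$ and $E_a=\ker g(\omega_a)$.

**Theorem 4.1.** *Let $N\ge2$ and $m\ge0$.*

- *(a) Every generically framed tuple $(A_i,V_a)$ is conjugate to a unique one with $V_a=E_a$. The formula*
$$L(z)=\hat g\,A(\wp(z))\,\wp'(z)\,\hat g^{-1}+\partial_z\hat g\,\hat g^{-1}\tag{4.3}$$
*then identifies the conjugacy classes of such tuples with the whole space $\mathcal P_m$.*
- *(b) This identification takes the Schlesinger system (1.1) to the symmetric ESS.*
- *(c) The tuples $(A_i)$ that admit a generic framing contain a non-empty Zariski open set.*
- *(d) Fix the conjugacy classes of the $A_i$. Let $V_a$ be the sum of the generalized eigenspaces for a fixed part of the spectrum of $A_a$, of total multiplicity $d_a$. Then (4.3) is an isomorphism from the generic part of the reduced phase space of (1.1) onto a product of coadjoint orbits in $\mathcal P_m$. The symplectic form becomes $\frac12\sum_a\Omega(S^a)+\sum_j\Omega(Z^j)$, where $\Omega$ is the Kirillov–Kostant form.*

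The proof rests on the following lemma.

**Lemma 4.1.** *The matrix $g$ is invertible away from the half-periods. Near $\omega_a$, with $w=z-\omega_a$, it equals a non-vanishing scalar function times*
$$(P_a^++wP_a^-)\,\gamma_a(w^2),\tag{4.4}$$
*where $\gamma_a$ is holomorphic and invertible. The quadruple $(E_a)$ is generic, and $\dim E_a=d_a$.*

*Proof.* Shifting and reflecting $\nu$ in (4.2) gives
$$g(z+1)=Qg(z),\quad g(z+\tau)=\mathbf e\big(-\tfrac dN(z+\tfrac\tau2)\big)\Lambda g(z),\quad g(-z)=hg(z).\tag{4.5}$$
The columns of $g$ involve disjoint sets of Fourier modes, so they are independent over $\mathbb C$.

Suppose that $\det g\equiv0$. The kernel of $g$ over the field of meromorphic functions is stable under the three substitutions in (4.5). Its reduced echelon basis is therefore invariant, and has entries in $\mathbb C(\wp)$. So there is a relation $\sum_{l\le s}\wp^l\,g\,c_l=0$ with constant vectors $c_l$ and $c_s\ne0$.

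Dividing by $\wp^s$ shows that $gc_s$ vanishes to second order on the lattice. Hence $\psi=gc_s/\vartheta^2$ is entire, and
$$\psi(z+1)=Q\psi(z),\qquad\psi(z+\tau)=\mathbf e\big(\tfrac1N(z+\tfrac\tau2)\big)\Lambda\psi(z).$$
By the argument principle, a non-zero component of $\psi$ would have $-1$ zeros modulo $\mathbb Z+N\tau\mathbb Z$. Thus $gc_s=0$, a contradiction. By (4.5), $\det g$ has exactly $d$ zeros on $\Sigma_\tau$.

Put $\tilde g(w)=g(\omega_a+w)$ for $a=0,1$, and $\tilde g(w)=\mathbf e(dw/2N)\,g(\omega_a+w)$ for $a=2,3$. Then (4.5) gives $\tilde g(-w)=h_a\tilde g(w)$. So $P_a^+\tilde g$ is even and $P_a^-\tilde g$ is odd. This is (4.4) with a holomorphic $\gamma_a$.

Now $\det g$ vanishes at $\omega_a$ to order at least $d_a$. By (4.1) these zeros exhaust all $d$ of them. Hence $g$ is invertible elsewhere, $\gamma_a(0)$ is invertible, and $E_a=\gamma_a(0)^{-1}{\rm Im}\,P_a^-$.

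Finally, let a constant matrix $X$ preserve all $E_a$. Then $P_a^+\gamma_aX\gamma_a^{-1}P_a^-=O(w^2)$. By (4.4), $gXg^{-1}$ is holomorphic. It is also twisted, so it is a scalar. $\square$

*Proof of Theorem 4.1.* By (4.1), the product of the four Grassmannians has the same dimension as ${\rm PGL}(N)$. A generic quadruple has trivial stabilizer, so its orbit is open. There is only one open orbit, and it contains $(E_a)$. Hence a unique element of ${\rm PGL}(N)$ takes $(V_a)$ to $(E_a)$, and it depends holomorphically on the data.

Let $\mathcal A^{\rm rat}$ be a traceless form in $(\lambda,t)$, rational in $\lambda$. Put
$$\mathcal A=\hat g\,(\wp^*\mathcal A^{\rm rat})\,\hat g^{-1}+{\rm d}\hat g\,\hat g^{-1}.$$
Under the substitutions in (4.5), $\hat g$ is multiplied by $Q$, $\Lambda$ and $h$, up to constants. So this formula is a bijection between rational forms and twisted symmetric meromorphic forms. It preserves flatness. Away from the half-periods it also preserves the logarithmic property.

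At $\omega_a$ the function $s=w^2$ is a local coordinate on the sphere. Apply the gauge transformation $\gamma_a(s)$ to $\mathcal A^{\rm rat}$, and write the result as $\alpha(s)\,ds/s+\beta(s)\,dt$. The remaining factor in (4.4) has three effects:

- it adds $P_a^-\,dw/w$;
- it multiplies the blocks $P_a^+(\cdot)P_a^-$ by $w^{-1}$;
- it multiplies the blocks $P_a^-(\cdot)P_a^+$ by $w$.

Since $\alpha$ and $\beta$ are even in $w$, the form $\mathcal A$ is logarithmic if and only if $\alpha,\beta$ are holomorphic and $\alpha(0),\beta(0)$ preserve ${\rm Im}\,P_a^-$. The residues of $L$ are then
$$S^a=2\big(P_a^+\alpha(0)P_a^++P_a^-\alpha(0)P_a^-\big)+P_a^--\frac{d_a}N,\qquad Z^j=g(y_j)A_{3+j}\,g(y_j)^{-1},\tag{4.6}$$
where $\alpha(0)=\gamma_a(0)A_a\gamma_a(0)^{-1}$. The condition on $\alpha(0)$ says that $A_aE_a\subset E_a$. Taking fixed $t$, we obtain (a).

A flat logarithmic form on the sphere is a solution of (1.1) up to a conjugation depending on $t$. Indeed, its $dt$-component is determined by the residues up to a term independent of $\lambda$. Flatness gives $\dot\alpha(0)=[\beta(0),\alpha(0)]$. So the condition on $\beta(0)$ says that $E_a$ is transported together with $A_a$. This proves (b).

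By (a) and (4.1), the generically framed tuples form an irreducible variety of dimension
$$N^2-1+\dim\mathcal P_m=(m+3)(N^2-1).$$
This is the dimension of the space of all tuples with zero sum. Forgetting the framing is finite-to-one where the $A_a$ have simple spectrum, and by (4.6) this holds for generic $S^a$. So the forgetful map is dominant, which proves (c).

In (d), the two diagonal blocks of $A_a$ have disjoint spectra. So fixing the class of $A_a$ and the chosen part of its spectrum is the same as fixing the classes of these blocks. By (4.6), the image is a product of orbits.

We compute the reduced symplectic form on the slice $V_a=E_a$. Tangent vectors at $A_a$ are $[X,A_a]$ with $X$ preserving $E_a$. The Kirillov–Kostant form ${\rm tr}\,A_a[X_1,X_2]$ then involves only the diagonal blocks. By (4.6) it equals $\frac12\Omega(S^a)$. $\square$

### 4.3 Gyrostats

Let $N=2\ell$ and $m=0$. The symmetric ESS is
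$$\partial_\tau S^a=\sum_b[J_{ab}S^b,S^a],\qquad J_{ab}=J(\omega_a-\omega_b)+\partial_\tau(\omega_a-\omega_b)\,I(\omega_a-\omega_b),$$
with $J_{aa}=J(0)$. The sum $\sum_bJ_{ab}S^b$ is the value of $M+\dot\omega_aL$ at $\omega_a$. By the symmetry it commutes with $h_a$ for all values of the $S^b$. Hence each $J_{ab}$ maps $\mathfrak k_b$ to $\mathfrak k_a$.

Let $h_a^\circ$ be the traceless part of $h_a$, which is central in $\mathfrak k_a$. We may therefore restrict the system to
$$S^a=\nu_ah_a^\circ\quad(a=1,2,3),\qquad S^0=\mathbf S+\nu_0h_0^\circ,\qquad\mathbf S\in{\rm sl}({\rm Im}\,P_0^+)={\rm sl}(\ell+1),$$
with constant $\nu_a$. Let $\mathbf J\mathbf S$ and $\mathbf m_a$ be the restrictions of $J(0)\mathbf S$ and $J_{0a}h_a^\circ$ to ${\rm Im}\,P_0^+$. We obtain
$$\partial_\tau\mathbf S=\Big[\mathbf J\mathbf S+\sum_{a=0}^3\nu_a\mathbf m_a,\ \mathbf S\Big].\tag{4.7}$$
This is a non-autonomous gyrostat with Hamiltonian $\frac12{\rm tr}(\mathbf S\,\mathbf J\mathbf S)+\sum\nu_a{\rm tr}(\mathbf S\,\mathbf m_a)$. Its inverse inertia tensor comes from $J(0)T_\gamma=-E_2(\breve\gamma)T_\gamma/2\pi i$. For $\ell=1$ it is the Zhukovsky–Volterra gyrostat of [4, 6].

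The $\ell$-particle Painlevé VI equation [24] is the non-autonomous $BC_\ell$ Inozemtsev system. It has time $\tau/2\pi i$ and Hamiltonian
$$\sum_j\Big(\frac{p_j^2}2+\sum_{a=0}^3g_a^2\wp(u_j+\omega_a)\Big)+g_4^2\sum_{j\ne k}\big(\wp(u_j-u_k)+\wp(u_j+u_k)\big).\tag{4.8}$$

**Corollary 4.1.** *For generic constants, the system (4.8) modulo the Weyl group is equivalent, on dense open sets, to the gyrostat (4.7) on the $2\ell$-dimensional orbit of ${\rm diag}(\kappa,\dots,\kappa,-\ell\kappa)$.*

*Proof.* By Theorem 4.1(b) and (d), this gyrostat is the system (1.1) on an open part of a reduced phase space. By (4.6), the residues are semisimple with eigenvalue multiplicities
$$(\ell,\ell-1,1),\quad(\ell,\ell),\quad(\ell,\ell),\quad(\ell,\ell).$$
Their eigenvalues depend on $\kappa,\nu_0,\dots,\nu_3$ by an invertible affine map. (For $\ell=1$ the constant $\nu_0$ is absent.)

The Schlesinger system with these multiplicities is the matrix Painlevé VI system [25]. On an open set it is (4.8), by [23, Section 3.1]. For generic eigenvalues the reduced phase space is irreducible [26], so both open sets are dense. $\square$

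**Remark 4.1.** For $N=2$ and any $m$, the residues $S^1,S^2,S^3$ are automatically constant. Theorem 4.1 then presents the rank two Schlesinger system with $m+4$ poles, which is the Garnier system in $m+1$ times, as $m+1$ interacting ${\rm sl}(2)$ gyrostats.

## 5 Appendix

### Appendix A. Elliptic functions

For $i\in\mathbb Z/N\mathbb Z$ put
$$(Qx)_i=\mathbf e(i/N)\,x_i,\qquad(\Lambda x)_i=x_{i-1},\qquad T_\gamma=Q^{\gamma_1}\Lambda^{\gamma_2}.\tag{A.1}$$
The $T_\gamma$ with $0\ne\gamma\in(\mathbb Z/N\mathbb Z)^2$ form a basis of ${\rm sl}(N)$.

Let $\vartheta$ be the odd theta function, so that $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+\tau)=-\mathbf e(-z-\tau/2)\vartheta(z)$. Put
$$E_2=-(\log\vartheta)'',\qquad\phi(u,z)=\frac{\vartheta(u+z)\vartheta'(0)}{\vartheta(u)\vartheta(z)},\qquad\breve\gamma=\frac{\gamma_1+\gamma_2\tau}N .$$
Define operators on ${\rm sl}(N)$ by
$$I(z)T_\gamma=\mathbf e\Big(\frac{\gamma_2z}N\Big)\phi(\breve\gamma,z)\,T_\gamma,\qquad J(z)T_\gamma=\frac1{2\pi i}\,\mathbf e\Big(\frac{\gamma_2z}N\Big)\partial_u\phi(\breve\gamma,z)\,T_\gamma.\tag{A.2}$$
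The function $I(z)X$ is twisted, with residue $X$ at $0$. The function $J(z)X$ is regular at $0$ and obeys the first relation in (2.1). The quasi-periodicity of $\phi$ and the heat equation $2\pi i\,\partial_\tau\phi=\partial_u\partial_z\phi$ give
$$J(z+\tau)X=\Lambda\big(J(z)X-I(z)X\big)\Lambda^{-1},\qquad\partial_\tau I=\partial_zJ.\tag{A.3}$$
For a polar part $B$ at $x_j$ put
$$\mathbf I_jB={\rm Res}_{w=0}\,I(z-x_j-w)B(w),\qquad\mathbf J_jB={\rm Res}_{w=0}\,J(z-x_j-w)B(w).\tag{A.4}$$
Then $\mathbf I_jB$ is twisted and has polar part $B$.

A holomorphic twisted function is a scalar. Indeed, its components in the basis $T_\gamma$ are bounded, hence constant, and they have non-trivial multipliers for $\gamma\ne0$.

The elliptic $r$-matrix is
$$r(z)=\frac1N\sum_{\gamma\ne0}I(z)T_\gamma\otimes T_\gamma^{-1}.\tag{A.5}$$

### Appendix B. Loop algebra and formal types

Let $\mathfrak L$ be the algebra of matrix Puiseux series with $X(e^{2\pi i}w)=\sigma^{-1}X(w)\sigma$. Conjugation by $w^\rho$ identifies it with ${\rm gl}(N,\mathbb C((w)))$. Let $\mathfrak g_+\subset\mathfrak L$ correspond to the regular series, and let ${\rm ord}$ denote the least exponent. The eigenvalues of $\rho$ differ by less than $1$, so
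$$\mathfrak L_{\ge0}\subset\mathfrak g_+\subset\mathfrak L_{>-1}.\tag{B.1}$$
Write $\mathfrak L=\mathfrak L^\parallel\oplus\mathfrak L^\perp$ for the splitting into block-diagonal and off-block parts. All these subspaces are graded by the exponent.

**Lemma B.1.**

- *(i) Let $\Gamma\in\mathfrak L^\parallel$ and ${\rm ord}(\Gamma-\Theta')\ge-1$. Then ${\rm ad}_\Gamma$ is invertible on $\mathfrak L^\perp$. The inverse raises the order by more than $1$, and ${\rm ad}_\Gamma^{-1}{\rm ad}_{\Theta_v}$ raises it by at least $1$.*
- *(ii) Let $X\in\mathfrak L_{\ge-1}$. There is $U\in1+\mathfrak L_{>0}$ with $U^{-1}(\Theta'+X)U\in\Theta'+X^\parallel+\mathfrak L^\parallel_{>-1}$. If ${\rm ord}\,X^\perp>-1$, then also $U\Theta_vU^{-1}-\Theta_v\in\mathfrak L_{>0}$.*
- *(iii) The orbit $\mathcal O(\Theta)$ contains the polar parts of $w^\rho(\Gamma^0+\mathfrak L_{>-1})w^{-\rho}$. These orbits form a smooth family.*

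*Proof.* (i) Consider the block $(q,\tilde q)$, and let $\delta>0$ be the pole order of $q-\tilde q$. There ${\rm ad}_\Gamma$ is multiplication by $q'-\tilde q'$, which has order $-1-\delta$, plus an operator that lowers the order by at most $1$. It is inverted by a geometric series, and the inverse raises the order by $1+\delta$. The operator ${\rm ad}_{\Theta_v}$ lowers the order by at most $\delta$.

(ii) Write the current matrix as $\Gamma+X^\perp$, with $\Gamma$ block-diagonal and ${\rm ord}\,X^\perp=k\ge-1$. Solve $[\eta,\Gamma]=X^\perp$. By (i), ${\rm ord}\,\eta>k+1\ge0$ and ${\rm ord}\,[\eta,\Theta_v]\ge k+1$. Moreover, $e^{-\eta}(\Gamma+X^\perp)e^\eta-\Gamma$ consists of commutators of $\eta$ with $X^\perp$, so it has order greater than $k$. Iterate, and let $U$ be the product of the $e^\eta$.

(iii) We first show that $\mathfrak g_+\cap\mathfrak L^\parallel\subset\mathfrak L_{\ge0}$. The algebra $\mathfrak g_+$ preserves the space of vectors with $x(e^{2\pi i}w)=\sigma^{-1}x(w)$ and ${\rm ord}\,x>-1$. Let $q$ have $p_q$ Galois conjugates. By the condition on cycles, $\sigma^{p_q}$ is the identity on the block of $q$. So the $q$-components of these vectors are all vectors with entries in $w^{-1+1/p_q}\mathbb C[[w^{1/p_q}]]$. A block that preserves them has non-negative order, as claimed.

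Under the residue pairing, $\mathfrak g_+$ is its own annihilator. The annihilator of $\mathfrak g_++\mathfrak L^\perp_{>-1}$ is therefore
$$\mathfrak g_+\cap(\mathfrak L^\parallel+\mathfrak L_{\ge0})=\mathfrak L_{\ge0}.$$
This is also the annihilator of $\mathfrak L_{>-1}$. Hence
$$\mathfrak L_{>-1}=\mathfrak g_++\mathfrak L^\perp_{>-1}.\tag{B.2}$$

Given $\Gamma^0+X$ with $X\in\mathfrak L_{>-1}$, split the lowest term of $X$ by (B.2). Drop its part in $\mathfrak g_+$, and remove the other part by a conjugation as in (ii). This raises the order of $X$. After finitely many steps $X\in\mathfrak g_+$, which proves the first claim.

The stabilizer algebra of the polar part of $\Gamma^0$ is the kernel of
$${\rm ad}_{\Gamma^0}:\ \mathfrak s\to\mathfrak L_{>-1}/\mathfrak g_+,\qquad\mathfrak s=\{\eta\in\mathfrak g_+:\ {\rm ord}\,[\eta,\Gamma^0]>-1\}.$$
The space $\mathfrak s$ depends only on $\sigma$, $R$ and the pole orders of the $q_a-q_b$. The map is onto, by (i) and (B.2). So the orbits have constant dimension. The stabilizers are open subsets of linear spaces, hence connected. The orbits therefore form a smooth family. $\square$

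**Remark B.1.** By the Hukuhara–Turrittin theorem (see [27]), every formal system has a fundamental solution $F(w)w^\rho w^{R_0}e^\Theta$. Here $F$ is an invertible Laurent matrix, and $R_0$ commutes with $\sigma$ and $\Theta$. After gauging away $F$, the connection matrix is
$$w^\rho\big(\Theta'+(R_0+\rho)/w\big)w^{-\rho}.$$
By (ii) and (iii), its polar part lies, up to a scalar, in $\mathcal O(\Theta)$, where $R$ is the traceless part of $R_0+\rho^\parallel$. So Definition 2.1 covers all formal types.
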